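\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ii}{{\tt i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Diffusive random walks in doubly stochastic environments without a central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kozma and T\'oth asked whether a random walk in an ergodic doubly stochastic environment satisfies a central limit theorem as soon as $\E|X_t|^2\le Ct$. We show that, with bounded and strictly positive rates, the answer is negative in every dimension $d\ge2$. In the plane, $X_t/\sqrt t$ can converge, together with its covariance matrix, to any prescribed Gaussian scale mixture with bounded mixing variable, even though the stream function is bounded. A second example satisfies a weighted $H_{-1}$ condition and has no limit law. In both examples the symmetric part $s$ of the rates satisfies $\E\Phi(1/s)<\infty$ for an arbitrary given sublinear $\Phi$. This is optimal, since the answer is positive when $\E(1/s)<\infty$.
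\end{abstract}

{\bf 2020 AMS Classification Numbers:} 60K37, 60F05, 60J27

\section{Introduction}

A basic problem for random walks in random environments is to decide which assumptions force Gaussian behavior on large scales. For symmetric jump rates the answer is classical. If the rates are ergodic, bounded and positive, then the walk satisfies a central limit theorem under the annealed law, possibly with a degenerate covariance \cite{KV}, \cite{DFGW}. No quantitative lower bound on the rates is needed.

This work deals with the larger class of doubly stochastic environments on $\Z^d$, in which the total rates into and out of each site agree. The rates split as $p=s+b$, where the conductance $s$ is symmetric and $b$ is a divergence-free flow. Following earlier results in \cite{Oel} and \cite{KLO}, Kozma and T\'oth proved the following theorem in \cite{KT}.

\begin{theorem}\label{kt}
Let the environment be stationary, ergodic and doubly stochastic, with bounded rates. Assume that $s\ge s_*$ for a constant $s_*>0$, and that $b$ has a stationary square integrable stream tensor (the $H_{-1}$ condition). Then $X_t/\sqrt t$ converges in law to a nondegenerate centered Gaussian vector.
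\end{theorem}

These hypotheses imply the diffusive bound
\begin{equation}\label{diff}
\E|X_t|^2\le Ct,\qquad t\ge0 .
\end{equation}
In Section 1.2 of \cite{KT} the authors ask whether, for a stationary ergodic walk in a doubly stochastic environment, (\ref{diff}) by itself implies a central limit theorem. The wording of the question does not mention ellipticity, although it is assumed in their theorem. Our results cover both readings.

More recently, T\'oth \cite{To25}, \cite{To26} reworked the proof of Theorem \ref{kt}. Keeping a condition of $H_{-1}$ type, he replaced the bound $s\ge s_*$ by an integrability condition on $1/s$, and he suggested in \cite{To26} that his integrability assumptions are close to optimal. In the reversible case, however, a condition on $1/s$ serves only to make the annealed Gaussian limit nondegenerate. One could therefore expect the same here.

We show that this expectation is wrong. Let $\Phi$ be nondecreasing with $\Phi(u)=o(u)$, and let $\Theta$ be any bounded positive random variable. We construct an ergodic doubly stochastic environment on $\Z^2$, with bounded positive rates, a bounded stream function and $\E\Phi(1/s)<\infty$, such that
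\begin{equation}\label{goal}
\frac{X_t}{\sqrt t}\ \longrightarrow\ \sqrt\Theta\,Z\ \mbox{ in law},\qquad
\frac1t\,\E X_tX_t^{T}\ \longrightarrow\ (\E\Theta) I
\end{equation}
as $t\to\infty$. Here $Z$ is a standard Gaussian vector independent of $\Theta$ (Theorem \ref{main}). Thus even a nondegenerate limiting covariance does not give a central limit theorem. A second construction shows that convergence can also fail when the stream function $h$ satisfies the weighted condition $\E(h^2/s)<\infty$ (Theorem \ref{weighted}). Neither example is possible with $\Phi(u)=u$, because (\ref{diff}) and $\E(1/s)<\infty$ do imply the central limit theorem (Proposition \ref{converse}).

Our method rests on the fact that, in a periodic environment, the limiting covariance is the averaged bracket of a harmonic coordinate. Nonreversibility allows us to raise or lower this bracket by changing the environment on a set of arbitrarily small density. To obtain (\ref{goal}), we give it different values in different large regions. We do so at staggered scales, so that it does not concentrate at any time.

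Hierarchies of sparse periodic obstacles were used by Barlow, Burdzy and Tim\'ar \cite{BBT} to construct a reversible environment in which the quenched invariance principle fails. The annealed one necessarily holds in their example. Our coupled circulating loops resemble the network of Chalker and Coddington \cite{CC}. We also use the forward--backward martingale decomposition of \cite{LZ} and the entropy method of Nash \cite{Nash}, which was applied to elliptic doubly stochastic walks in \cite{To18}.

Section 2 describes the setting, and Section 3 collects estimates for periodic environments and their limits. The two constructions are carried out in Sections 4 and 5. Section 6 shows that the moment condition is optimal. Standard facts are recalled in the Appendix.

\section{Assumptions and notation}

\subsection{The main assumptions}

An environment is a family of rates $p(x,y)\ge0$ indexed by the ordered pairs of neighbors in $\Z^d$, $d\ge2$. We put
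$$s(x,y)=\tfrac12\big(p(x,y)+p(y,x)\big),\qquad b=p-s .$$
The following conditions on the law $\Q$ of the environment will be in force.
\begin{description}
\item[{[A1]}] $\Q$ is stationary and ergodic under the shifts $\tau_x$, $x\in\Z^d$.
\item[{[A2]}] $\sum_yp(x,y)=\sum_yp(y,x)$ for every $x$.
\item[{[A3]}] The rates are bounded by a constant, and $s>0$ on every edge.
\end{description}
The walk $X$ starts at $0$ and has generator
$$\LL f(x)=\sum_y p(x,y)\nabla f(x,y),\qquad \nabla f(x,y)=f(y)-f(x).$$
We write $\LL=\mathcal S+\mathcal A$ for the parts coming from $s$ and $b$, and $\LL^*=\mathcal S-\mathcal A$. The symbols $\PP,\E$ refer to the annealed law, and $P^\omega,E^\omega$ to the law in a fixed environment.

\subsection{Stream functions and periodic environments}

A flow is an antisymmetric function $F$ on oriented edges, and $\dv F(x)=\sum_yF(x,y)$.

In Sections 3--5 we take $d=2$. There an environment is given by a pair $(s,h)$, where the stream function $h$ is defined on the faces of the lattice and
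$$b(x,y)=h(\mbox{face to the left of }(x,y))-h(\mbox{face to the right of }(x,y)).$$
Then [A2] is automatic. Apart from one final rescaling, we always have $0<s\le1$ and $|b|<s$.

Let $h_e$ be the sum of $|h|$ over the two faces adjacent to an edge $e$. Define $F_1(x,x+e_2)$ as the sum of $h$ over the two faces adjacent to this vertical edge. Define $F_2(x,x+e_1)$ as minus the corresponding sum for this horizontal edge. Set $F_1=0$ on horizontal edges and $F_2=0$ on vertical edges. Since $\mathcal Ax_k=b(x,x+e_k)+b(x-e_k,x)$, we have
\begin{equation}\label{drift}
\mathcal Ax_k=\dv F_k,\qquad F_1(e)^2+F_2(e)^2\le h_e^2 .
\end{equation}

A periodic pair $\omega=(s,h)$ is identified with the law of its uniformly random translate. This law satisfies [A1]--[A3].

\subsection{Notation}

\begin{itemize}
\item For a stationary function $G$ of unoriented edges, $\langle G\rangle=\sum_{k=1}^d\E G(0,e_k)$. If $f$ has a stationary gradient, $\EE(f)=\langle s|\nabla f|^2\rangle$. We also put $\WW=\langle h_e^2/s\rangle$.
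\item $\Phi:(0,\infty)\to[0,\infty)$ is called sublinear if it is nondecreasing and $\Phi(u)/u\to0$ as $u\to\infty$.
\item $d_R(\Q,\Q')$ is the total variation distance between the laws of $(s,h)$ restricted to the edges and faces which meet $[-R,R]^2$. Local convergence means convergence in $d_R$ for every $R$.
\item $\nu_t(\Q)$ is the annealed law of $X_t/\sqrt t$, and $\gamma_\theta=N(0,\theta I)$.
\item Let $f_1,f_2,\dots$ list the functions $x_kx_l$ and $e^{\ii\xi\cdot x}$, where $\xi$ has rational coordinates. For a signed measure with finite second moment we put $\|\nu\|=\sum_m2^{-m}|\nu(f_m)|$, so that $\|\nu\|\le\int(1+|x|^2)\,d|\nu|$. For probability measures, convergence in $\|\cdot\|$ is equivalent to weak convergence together with convergence of the second moments.
\end{itemize}

\section{Periodic environments and their limits}

We first explain how to read off the covariance of a periodic environment from a function that is only approximately harmonic.

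\begin{lemma}\label{per}
In a periodic environment $\omega$ there is a matrix $\Sigma$ with $\|\nu_t(\omega)-N(0,\Sigma)\|\to0$. Suppose that $w(x)-\xi\cdot x$ is periodic and that $\LL w=\dv F$ for a periodic flow $F$. Then
\begin{equation}\label{pert}
\Big|\sqrt{\xi\cdot\Sigma\xi}-\sqrt{2\EE(w)}\Big|\le\sqrt{2\langle F^2/s\rangle}.
\end{equation}
\end{lemma}
{\bf Proof: } By (\ref{drift}), $\LL x_k=\dv(s\nabla x_k+F_k)$ has mean zero. The walk on the period torus is irreducible with uniform invariant law. Hence there is a periodic vector function $\chi$ such that $W=x+\chi$ satisfies $\LL W=0$. Since $\chi$ is bounded, the first claim follows from (\ref{var}) and (\ref{mclt}), with $\xi\cdot\Sigma\xi=2\EE(\xi\cdot W)$.

The function $u=w-\xi\cdot W$ is periodic, and $\mathcal A$ is antisymmetric on the torus. Therefore
$$\EE(u)=-\E(u\,\LL u)=\langle F\nabla u\rangle\le\langle F^2/s\rangle^{1/2}\EE(u)^{1/2}.$$
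The triangle inequality for $\EE^{1/2}$ gives (\ref{pert}). \qed

The next bound is uniform in time. It will control the scales at which an environment has not yet homogenized.

\begin{lemma}\label{unif}
In a periodic environment, $\E|X_t|^2\le(4+2\WW)t$ for all $t\ge0$.
\end{lemma}
{\bf Proof: } Let $g_k$ be a periodic solution of $\mathcal Sg_k=\dv F_k$. As above, $\EE(g_k)\le\langle F_k^2/s\rangle$. Put $f=x_k-g_k$ and $f^*=x_k+g_k$. By (\ref{drift}),
$$\LL f-\LL^*f^*=2\mathcal Ax_k-2\mathcal Sg_k=0 .$$
Apply Dynkin's formula to the stationary walk on the torus and to its time reversal:
$$f(X_t)-f(X_0)=M+\int_0^t\LL f(X_r)\,dr,\qquad f^*(X_0)-f^*(X_t)=M^*+\int_0^t\LL^*f^*(X_r)\,dr .$$
Here $\E M^2=2t\EE(f)$ and $\E (M^*)^2=2t\EE(f^*)$. Subtracting gives $2X_t^{(k)}=M-M^*$, so
$$\E(X_t^{(k)})^2\le t\big(\EE(f)+\EE(f^*)\big)=2t\big(\EE(x_k)+\EE(g_k)\big).$$
It remains to sum over $k$, using $s\le 1$ and (\ref{drift}). \qed

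We now turn to limits of periodic environments.

\begin{lemma}\label{loc}
Suppose that $\Q_m\to\Q$ locally, and let $T<\infty$. Then the laws of $X_t$ converge in total variation and their second moments converge, uniformly in $t\le T$. In particular,
$$\sup_{1\le t\le T}\|\nu_t(\Q_m)-\nu_t(\Q)\|\to0 .$$
\end{lemma}
{\bf Proof: } The number of jumps before time $T$ is dominated by a Poisson variable $N$ of mean $8T$. The two walks can thus be coupled to agree up to time $T$ outside an event of probability at most $d_R(\Q_m,\Q)+\PP(N\ge R)$. Their fourth moments are at most $\E N^4$. Apply the Cauchy--Schwarz inequality, then let $m\to\infty$ and $R\to\infty$. \qed

\begin{lemma}\label{erg}
For $j\ge0$, let $\Q_j$ be the average of the laws of finitely many periodic environments $\omega_{j,i}$ with common period $M_j$, where $M_j$ increases to infinity. Assume that
\begin{equation}\label{close}
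d_{2M_{j-1}}(\omega_{j,i},\Q_{j-1})\le2^{-j}\qquad\mbox{for all $j\ge1$ and all $i$}.
\end{equation}
Then $\Q_j$ converges locally to a law $\Q$ which satisfies {\rm[A1]--[A3]}.
\end{lemma}
{\bf Proof: } By (\ref{close}), the restrictions of $\Q_j$ to each box form a Cauchy sequence in total variation. Their limits are consistent and define a stationary law $\Q$ with $d_{2M_j}(\Q,\Q_j)\le2^{-j}$. Local almost sure properties, such as $s>0$, pass to the limit.

Let $f$ be a local function with values in $[0,1]$, and let $\bar f_j$ be the average of $f\circ\tau_x$ over $x\in[0,M_j)^2$. Under $\omega_{j,i}$, the variable $\bar f_j$ is constant and equals the mean of $f$. For large $j$ this mean is within $3\cdot2^{-j}$ of $\Q(f)$, and $\bar f_j$ depends only on the box of radius $2M_j$. Hence
$$\Q\big(|\bar f_j-\Q(f)|>3\cdot2^{-j}\big)\le2^{-j}.$$
By the mean ergodic theorem, the conditional expectation of $f$ given the invariant $\sigma$-field is constant. Local functions are dense in $L^1(\Q)$, so $\Q$ is ergodic. \qed

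\section{The non-Gaussian limit}

Fix $K\in(0,1)$ and a sublinear $\Phi$. We shall enclose an arbitrary medium in large, almost insulated cells and let a current circulate around each cell. The covariance is then set by the links between these currents.

\subsection{Prescribing the covariance}

Let $c\in\{0,K\}$. We say that a periodic environment has \emph{type} $c$ if $h$ takes values in $\{0,K\}$, if $|b|\le Ks$, and if $\Z^2$ is partitioned into square period cells of odd side such that $h=c$ on every face whose vertices do not all lie in one cell. For instance, $s\equiv1$, $h\equiv0$ has type $0$ with cells of side $1$.

Let $n$ be odd, and let $\omega_1,\dots,\omega_n$ have type $c$. Let $g,\delta\in(0,1)$. Choose $L=2k+1$ so that $L-2$ is a multiple of $n$ times the product of the sides of their cells. We define an environment $\omega$ with period cell $B=\{-k,\dots,k\}^2$. The boundary cycle of $B$ is called the \emph{ring}.
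\begin{enumerate}
\item Divide the remaining $(L-2)^2$ sites of $B$ into $n$ equal horizontal bands. On the edges and faces contained in the $m$th band, copy $\omega_m$, placed so that the band is a union of its cells. Edges between two bands get $s=1$.
\item The other faces contained in $B$ get $h=c$. Faces which are not contained in a single cell get $h=K-c$.
\item The edges of the ring get $s=1$. The edges joining the midpoints of facing sides of neighboring rings are called \emph{links}, and get $s=g$.
\item All other edges with an endpoint on a ring are called \emph{weak}, and get $s=\delta/L$. There are at most $6L$ of them per cell.
\end{enumerate}
Inside a band, $b$ is the same as in $\omega_m$. On the ring it is a circulation of strength $K$, and on all other edges it vanishes. Thus $\omega$ has type $K-c$.

\begin{prop}\label{ring}
Fix $\omega_1,\dots,\omega_n$ and $\delta$, and let $\Q$ be the average of the laws $\omega_m$. There is a constant $A$ with the following property. For every $\theta\in(0,K]$ one can choose $g$ so that:
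\begin{enumerate}
\item[(i)] as $L\to\infty$, we have $\omega\to\Q$ locally and $\langle\Phi(1/s)\rangle_\omega\to\langle\Phi(1/s)\rangle_\Q$;
\item[(ii)] for large $L$, we have $\|\nu_t(\omega)\|\le A$ for all $t>0$;
\item[(iii)] for large $L$, the covariance $\Sigma$ of $\omega$ satisfies $|\sqrt{\xi\cdot\Sigma\xi}-\sqrt\theta|\le15\sqrt\delta$ for all unit vectors $\xi$.
\end{enumerate}
\end{prop}
{\bf Proof: } The first two claims hold for every fixed $g$. For all but a fraction $O(1/L)$ of the sites, a box of fixed radius around the site lies inside one band. The weak edges contribute at most $6\Phi(L/\delta)/L$ to $\langle\Phi(1/s)\rangle$, and this tends to zero. This proves (i).

Let $s_0$ be the least conductance in $\omega_1,\dots,\omega_n$. Then
$$\WW\le4\langle1/s\rangle\le4\Big(\frac2{s_0}+\frac6\delta+\frac2{gL^2}\Big).$$
Once $gL^2\ge1$, Lemma \ref{unif} gives (ii) with $A$ depending only on $s_0$ and $\delta$.

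For (iii), we may assume after a reflection that the circulation is counterclockwise. Let $\LL_0$ and $\EE_0$ be the generator and the energy with the weak edges removed. Identify the plane with $\mathbb C$, and put
$$\ell=L-1,\qquad\rho=\frac{1-K}{1+K},\qquad\alpha=\frac{2K}{1-\rho^\ell},$$
$$\beta=\alpha(1-\ii)+\alpha\rho^\ell(1+\ii),\qquad\zeta=\frac{gL}{2g+\beta}.$$

We define a complex function $w$. It vanishes at the sites of $B$ off the ring. At the ring site lying $r$ steps counterclockwise from the midpoint $k\ii^m$, where $0\le r\le\ell$, it equals
$$\zeta\ii^m\Big(1+(\ii-1)\frac{1-\rho^r}{1-\rho^\ell}\Big).$$
We extend it by $w(x+Lz)=w(x)+Lz$ for $z\in\Z^2$.

Off the rings, $\LL_0w=0$ trivially. The same holds on a ring between two midpoints, because $(1+K)\rho=1-K$. At the midpoint $k$, the two ring edges and the link give
$$\LL_0w(k)=\alpha\zeta(\ii-1)-\alpha\rho^\ell\zeta(1+\ii)+g(L-2\zeta)=-\beta\zeta+g(L-2\zeta)=0 .$$
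The other midpoints follow from $w(\ii x)=\ii w(x)$. Thus $\LL_0w=0$ everywhere.

The sum of $|\nabla w|^2$ over the arc between two consecutive midpoints is
$$2|\zeta|^2\sum_{r=0}^{\ell-1}\frac{\rho^{2r}(1-\rho)^2}{(1-\rho^\ell)^2}=2K|\zeta|^2\,\frac{1+\rho^\ell}{1-\rho^\ell}=|\zeta|^2\re\beta .$$
There are four arcs and two links per cell, so
$$\EE_0(w)=\frac{4|\zeta|^2\re\beta+2g|L-2\zeta|^2}{L^2}=2\re\frac{g\beta}{2g+\beta}.$$
As $L\to\infty$ we have $\beta\to2K(1-\ii)$. The limit of $\EE_0(w)$ is a continuous function of $g$ which equals $0$ at $g=0$ and $6K/5$ at $g=K$. We choose $g\in(0,K)$ so that this limit is $\theta$.

Now regard $w$ as a vector, and let $|\xi|=1$. The quadratic form $\xi\mapsto\EE_0(\xi\cdot w)$ is invariant under a quarter turn, so $2\EE_0(\xi\cdot w)=\EE_0(w)$. Moreover $\LL(\xi\cdot w)=\dv F$, where $F=s\nabla(\xi\cdot w)$ on the weak edges and $F=0$ elsewhere. Since $|w|\le|\zeta|\le L/2$ on $B$, we have $|\nabla w|\le2L$. Hence
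$$\EE(\xi\cdot w)-\EE_0(\xi\cdot w)=\langle F^2/s\rangle\le\frac{6L}{L^2}\cdot\frac\delta L\cdot4L^2=24\delta .$$
By (\ref{pert}),
$$\Big|\sqrt{\xi\cdot\Sigma\xi}-\sqrt{\EE_0(w)}\Big|\le2\sqrt{48\delta}<14\sqrt\delta ,$$
and (iii) follows. \qed

\subsection{Iteration over the scales}

The constant $A$ above depends neither on $\theta$ nor on $L$. We can therefore use many environments at each stage and arrange that, at any given time, only one of them is passing from the old behavior to the new one.

\begin{theorem}\label{main}
Let $\mu$ be a probability measure on a bounded subset of $(0,\infty)$, let $\Phi$ be sublinear and let $\varepsilon\in(0,1)$. There is an environment on $\Z^2$ satisfying {\rm[A1]--[A3]}, with a bounded stationary stream function, such that
$$|b|\le\varepsilon s,\qquad\langle\Phi(1/s)\rangle<\infty,$$
and such that (\ref{diff}) and (\ref{goal}) hold with $\Theta$ of law $\mu$.
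\end{theorem}
{\bf Proof: } Put $K=\varepsilon$. Multiplying $(s,h)$ by a constant is a linear change of time, and it preserves the class of sublinear moment conditions. We may thus assume that $\mu$ is carried by $(0,K]$.

Choose $\theta_1,\theta_2,\dots$ in $(0,K]$ whose empirical measures converge weakly to $\mu$. Set $\nu=\int\gamma_\theta\,\mu(d\theta)$. Then $\|\sum_{i\le m}(\gamma_{\theta_i}-\nu)\|=o(m)$, and so
$$\Delta_n:=\frac1n\max_{m\le n}\Big\|\sum_{i\le m}(\gamma_{\theta_i}-\nu)\Big\|\to0 .$$

\emph{Step 1: construction.} Start with $n_0=M_0=T_0=1$ and with $\omega_{0,1}$ given by $s\equiv1$, $h\equiv0$. Suppose that stage $j-1$ has produced a time $T_{j-1}$ and an odd number $n_{j-1}$ of environments $\omega_{j-1,i}$ of the same type. Let $\Q_{j-1}$ be the average of their laws and $M_{j-1}$ the product of the sides of their cells.

Choose $\delta_j$ so small that Proposition \ref{ring}(iii) implies $\|N(0,\Sigma)-\gamma_\theta\|\le2^{-j-1}$ for all $\theta\in(0,K]$. Let $A_j$ be the constant of that proposition for $\delta_j$ and the family $(\omega_{j-1,i})_i$. Fix an odd $n_j\ge2^j(1+A_j)$, and put $T_{j,0}=T_{j-1}$.

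For $i=1,\dots,n_j$ in turn, let $\omega_{j,i}$ be the environment of Proposition \ref{ring} with $\theta=\theta_i$. By (i) and Lemma \ref{loc}, we can take its period so large that (ii), (iii) and (\ref{close}) hold, together with
\begin{equation}\label{phi}
\langle\Phi(1/s)\rangle_{\omega_{j,i}}\le\langle\Phi(1/s)\rangle_{\Q_{j-1}}+2^{-j}
\end{equation}
and
\begin{equation}\label{before}
\|\nu_t(\omega_{j,i})-\nu_t(\Q_{j-1})\|\le2^{-j}\qquad\mbox{for }1\le t\le T_{j,i-1}.
\end{equation}
Then use Lemma \ref{per} to choose $T_{j,i}\ge T_{j,i-1}+1$ such that
\begin{equation}\label{after}
\|\nu_t(\omega_{j,i})-\gamma_{\theta_i}\|\le2^{-j}\qquad\mbox{for }t\ge T_{j,i}.
\end{equation}
The stage ends with $T_j=T_{j,n_j}$.

Lemma \ref{erg} gives a limit $\Q$ satisfying [A1]--[A3]. Under $\Q$ we have $h\in\{0,K\}$ and $|b|\le Ks$. From (\ref{phi}), by truncation and monotone convergence, $\langle\Phi(1/s)\rangle_\Q\le2\Phi(1)+1$.

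\emph{Step 2: convergence.} Let $j\ge2$ and $T_{j,i-1}\le t\le T_{j,i}$. The law $\nu_t(\Q_j)$ is the average over $m$ of the laws $\nu_t(\omega_{j,m})$. For $m<i$ we use (\ref{after}). For $m=i$ we use Proposition \ref{ring}(ii). For $m>i$ we use (\ref{before}), followed by (\ref{after}) at stage $j-1$. The three groups give
$$\|\nu_t(\Q_j)-\nu\|\le\big(2^{-j}+\Delta_{n_j}\big)+\frac{A_j+\|\nu\|}{n_j}+\big(3\cdot2^{-j}+\Delta_{n_{j-1}}\big).$$
Since $t\le T_j$, the bound (\ref{before}) applies at all later stages. Together with Lemma \ref{loc} it yields $\|\nu_t(\Q)-\nu_t(\Q_j)\|\le2^{-j}$.

Hence $\|\nu_t(\Q)-\nu\|\to0$ as $t\to\infty$, which is (\ref{goal}). It also gives (\ref{diff}) for large $t$. For bounded $t$, (\ref{diff}) follows from the boundedness of the rates. \qed

\begin{remark}\label{dim}
\begin{itemize}
\item Each coordinate of the limit has fourth cumulant $3\operatorname{Var}\Theta$. The limit is therefore non-Gaussian unless $\mu$ is a point mass.
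\item The example satisfies all hypotheses of Theorem \ref{kt}, except that $s\ge s_*$ is weakened to $s>0$. It is also as close to reversible as one wishes, edge by edge, while for $b=0$ the central limit theorem holds by \cite{DFGW}.
\item For $d\ge3$, take the environment constant in the additional directions, with rate $1$ along them. The additional coordinates are independent simple random walks, so the counterexample persists. The same applies to Theorem \ref{weighted} below.
\end{itemize}
\end{remark}

\section{An example under the weighted $H_{-1}$ condition}

For degenerate conductances it is natural to strengthen the square integrability of $h$ to $\WW<\infty$. By (\ref{drift}), the local drift is then the divergence of a stationary flow $F$ with $\langle F^2/s\rangle<\infty$. In other words, it lies in the space $H_{-1}$ of the symmetric part of the generator.

The rings of Section 4 are too strong for this condition, so we use another mechanism. Long vertical slits block the horizontal motion. A weak current around each slit restores this motion at a later time scale.

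\subsection{The environments}

Let $0<\kappa\le1/100$ and $K_j=\kappa2^{-j}$ for $j\ge1$. Put $L_0=2$ and $H_0=1$, and consider integers such that
\begin{equation}\label{scales}
4L_{j-1}\mid L_j,\qquad H_{j-1}\mid H_j,\qquad L_j\ge32H_{j-1}^2K_j^{-3},\qquad H_j\ge L_j/K_j .
\end{equation}
A \emph{slit of order} $i\ge1$ is a rectangle
$$\{a,a+1\}\times\{mH_i,\dots,(m+1)H_i-1\},\qquad a\equiv L_i/2\pmod{L_i},\quad m\in\Z .$$
By (\ref{scales}), all slits are disjoint. The edges of a slit consist of its boundary cycle and of $H_i-2$ inner horizontal edges, which we call \emph{rungs}.

For $j\ge0$, the periodic environment $\omega_j$ is defined as follows.
\begin{enumerate}
\item On each slit of order $i\le j$, put $s=1$ on the cycle, $s=K_i/L_i$ on the rungs, and $h=-K_i$ on the faces. On all other faces put $h=0$.
\item The other horizontal edges have $s=1$.
\item The \emph{level} of a vertical edge between the rows $y-1$ and $y$ is the largest $k\le j$ such that $H_k\mid y$. Vertical edges of level $k$ outside these slits have $s=K_{k+1}^3/H_k$.
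\end{enumerate}
On a cycle of order $i$ the clockwise rate is $1+K_i$ and the counterclockwise rate is $1-K_i$. Elsewhere $b=0$. Per site, there are at most $1/L_i$ rungs and $2/L_i$ cycle edges of order $i$, and at most $1/H_k$ edges of level $k$. Consequently
\begin{equation}\label{W}
\WW\le\sum_i\Big(4K_i+\frac{2K_i^2}{L_i}\Big)\le5\kappa
\end{equation}
and
\begin{equation}\label{phi2}
\langle\Phi(1/s)\rangle\le2\Phi(1)+\sum_{i\ge1}\frac{\Phi(L_i/K_i)}{L_i}+\sum_{k\ge0}\frac{\Phi(H_k/K_{k+1}^3)}{H_k}.
\end{equation}

We first show that the slits stop the walk at an intermediate time.

\begin{lemma}\label{trap}
Let $t_j'=L_j^2K_j^{-1/2}$. In every $\omega_m$ with $m\ge j\ge1$,
$$\PP\big(|X^{(1)}_{t'_j}|\ge K_j^{1/4}\sqrt{t_j'}\big)\le6\sqrt{K_j}.$$
\end{lemma}
{\bf Proof: } The threshold equals $L_j$. To reach it, the walk must cross a horizontal edge of a slit of order $j$. By stationarity, the expected number of such crossings before time $t$ is at most
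$$\frac{2t}{L_j}\Big(\frac{K_j}{L_j}+\frac2{H_j}\Big)\le\frac{6tK_j}{L_j^2}.$$
Take $t=t'_j$. \qed

In the long run, however, the horizontal diffusivity stays bounded below.

\begin{prop}\label{free}
For every $j$, the covariance of $\omega_j$ satisfies $\Sigma_{11}\ge1$.
\end{prop}
{\bf Proof: } We apply Lemma \ref{per} to $w(x)=x_1+\phi_j(x_2)$, where $\phi_0=0$ and
$$\phi_j(y)=\sum_{i=1}^j\frac{H_{i-1}}{2K_i}\Big\lfloor\frac{y\bmod H_i}{H_{i-1}}\Big\rfloor .$$
We have $0\le\phi_k\le\sum_{i\le k}H_i/(2K_i)\le H_k/(2K_{k+1})$. Across a vertical edge of level $k$, the terms with $i\ge k+2$ do not change. The term $i=k+1$, if present, changes by $H_k/(2K_{k+1})$. Thus
\begin{equation}\label{jump}
|\nabla w|\le H_k/K_{k+1}\qquad\mbox{on vertical edges of level }k .
\end{equation}

Call the rungs and the vertical edges outside the slits \emph{weak}. Let $F'=s\nabla w$ on the weak edges and $F'=0$ elsewhere. By (\ref{jump}),
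$$\langle F'^2/s\rangle\le\sum_{k\ge0}\frac1{H_k}\cdot\frac{K_{k+1}^3}{H_k}\cdot\frac{H_k^2}{K_{k+1}^2}+\sum_{i\ge1}\frac{K_i}{L_i^2}\le2\kappa .$$
We have $\LL w=\dv F'+\LL_0w$, where $\LL_0$ is the generator without the weak edges. Clearly $\LL_0w=0$ outside the slits.

Consider a slit of order $i\le j$, with left column $a$. On it, $w$ differs by a constant from $\tilde w=x_1-a+\phi_i(x_2)$. List its sites clockwise as $v_r$, $r\in\Z/2H_i\Z$, and put $D_r=w(v_{r+1})-w(v_r)$. Then
$$\LL_0w(v_r)=(1+K_i)D_r-(1-K_i)D_{r-1}-\sigma_r ,$$
where $\sigma_r=1$ on the left column and $\sigma_r=-1$ on the right column. The last term comes from the horizontal edge that leaves the slit.

Measure heights from the bottom row of the slit. For a vertical edge $(v_r,v_{r+1})$, let $z_r$ be the height of its midpoint. Put $z_r=H_i-\frac12$ for the top edge and $z_r=-\frac12$ for the bottom edge. Then $z_r-z_{r-1}=\sigma_r$ for all $r$. Hence $\LL_0w=\dv F''$, where $F''$ is supported on the cycles and
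$$F''(v_r,v_{r+1})=D_r+K_i\big(\tilde w(v_r)+\tilde w(v_{r+1})\big)-z_r .$$

The last two terms nearly cancel. Indeed, at a site of height $y$,
$$2K_i\tilde w-y=2K_i(x_1-a)+2K_i\phi_{i-1}(y)-(y\bmod H_{i-1}),$$
which is at most $2H_{i-1}$ in absolute value. The vertical edges of the slit have level at most $i-1$, so $|D_r|\le H_{i-1}/K_i$ by (\ref{jump}). Therefore $|F''|\le4H_{i-1}/K_i$ on this cycle, whatever the height $H_i$. By (\ref{scales}),
$$\langle F''^2/s\rangle\le\sum_i\frac2{L_i}\cdot\frac{16H_{i-1}^2}{K_i^2}\le\kappa .$$

The flows $F'$ and $F''$ have disjoint supports. The horizontal edges alone give $\EE(w)\ge1-\sum_i1/L_i\ge1-\kappa$. Now (\ref{pert}) yields
$$\Sigma_{11}\ge2\big(\sqrt{1-\kappa}-\sqrt{3\kappa}\big)^2\ge1 .$$
\qed

\subsection{Absence of a limit law}

\begin{theorem}\label{weighted}
Let $\Phi$ be sublinear and let $\varepsilon\in(0,1)$. There is an environment on $\Z^2$ satisfying {\rm[A1]--[A3]}, with a stationary stream function, such that
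$$s\le1,\quad |h|\le\varepsilon,\quad|b|\le\varepsilon s,\quad\langle h_e^2/s\rangle\le\varepsilon,\quad\langle\Phi(1/s)\rangle<\infty,\quad\E|X_t|^2\le5t,$$
and such that $X_t/\sqrt t$ does not converge in law.
\end{theorem}
{\bf Proof: } Take $\kappa=\varepsilon/100$ and $M_j=L_jH_j$. We choose $L_j$, $H_j$ and a time $t_j$ by induction on $j\ge1$.

Under (\ref{scales}), the environments $\omega_j$ and $\omega_{j-1}$ differ on a set of edges and faces of density $O(1/L_j)$, uniformly in $H_j$. By Lemma \ref{loc} and sublinearity, we can take first $L_j$ and then $H_j$ so large that:
\begin{itemize}
\item (\ref{scales}) and (\ref{close}) hold, the latter with $\Q_{j-1}=\omega_{j-1}$;
\item the terms of index $j$ in the two series of (\ref{phi2}) are at most $2^{-j}$;
\item for each $m<j$, the laws of $X_{t_m}$ in $\omega_j$ and in $\omega_{j-1}$ are within $2^{-j}/20$ in total variation.
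\end{itemize}
A standard normal variable exceeds $1$ in absolute value with probability greater than $0.3$. By Proposition \ref{free} and Lemma \ref{per}, we can thus choose $t_j\ge j$ such that $\PP(|X^{(1)}_{t_j}|\ge\sqrt{t_j})\ge0.3$ in $\omega_j$.

Let $\Q$ be the limit given by Lemma \ref{erg}. The stated bounds follow from the construction, from (\ref{W}) and (\ref{phi2}), and from Lemmas \ref{unif} and \ref{loc}. Under $\Q$ we have
$$\PP\big(|X^{(1)}_{t_j}|\ge\sqrt{t_j}\big)\ge\tfrac14\qquad\mbox{for all }j.$$
On the other hand, Lemmas \ref{trap} and \ref{loc} show that $X^{(1)}_{t_j'}/\sqrt{t_j'}\to0$ in probability. Both sequences of times tend to infinity, so there is no limit law. \qed

\section{Optimality of the moment condition}

We finally check that sublinearity of $\Phi$ cannot be dropped from Theorems \ref{main} and \ref{weighted}. In this section $d\ge2$ is arbitrary and no stream function is assumed. The letters $c,C$ denote positive constants that do not depend on $t$ or $\lambda$.

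\begin{lemma}\label{ent}
Assume {\rm[A1]--[A3]} and $\langle1/s\rangle<\infty$. Let $q_t(x)=P^\omega(X_t=x)$ and $S_t=-\sum_xq_t(x)\log q_t(x)$. Then $\E S_t\ge\frac d2\log t-C$.
\end{lemma}
{\bf Proof: } Since the rates are bounded, $S_t$ is bounded for each $t$, and $t\mapsto q_t$ is continuously differentiable in $\ell^1$. By [A2],
$$\partial_tq_t(y)=\sum_xp(x,y)\big(q_t(x)-q_t(y)\big).$$
For $\eta>0$ put $\psi(u)=\eta\log\eta-(u+\eta)\log(u+\eta)$ and $a_x=q_t(x)+\eta$. By [A2] again, $\sum_{x,y}p(x,y)[\psi(q_t(x))-\psi(q_t(y))]=0$. Subtracting this sum from the derivative gives
$$\frac d{dt}\sum_x\psi(q_t(x))=\sum_{x,y}p(x,y)\Big(a_x\log\frac{a_x}{a_y}-a_x+a_y\Big)\ge\sum_{x,y}p(x,y)(\sqrt{a_x}-\sqrt{a_y})^2 .$$
Integrate in time and let $\eta\to0$, using dominated convergence on the left and Fatou's lemma on the right. We obtain
\begin{equation}\label{prod}
S_t-S_r\ge2\int_r^tI_u\,du,\qquad I_u=\sum_es(e)\big(\nabla\sqrt{q_u}(e)\big)^2 .
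\end{equation}

By the Cauchy--Schwarz inequality and the stationarity of the environment seen from the walk,
$$\Big(\E\sum_e|\nabla q_u(e)|\Big)^2\le\E I_u\cdot2\,\E\sum_{y\sim X_u}\frac1{s(X_u,y)}=4\langle1/s\rangle\,\E I_u .$$
By (\ref{sob}) and Jensen's inequality,
$$\sum_e|\nabla q_u(e)|\ge c\|q_u\|_{d/(d-1)}\ge ce^{-S_u/d}.$$
A second use of Jensen's inequality gives $\E I_u\ge c\exp(-\frac2d\E S_u)$. By (\ref{prod}), the function $\exp(\frac2d\E S_t)$ is nondecreasing, with derivative at least $c$ almost everywhere. It is therefore at least $ct$. \qed

\begin{prop}\label{converse}
Assume {\rm[A1]--[A3]}, $\langle1/s\rangle<\infty$ and (\ref{diff}). Then $X_t/\sqrt t$ converges in law to a nondegenerate centered Gaussian vector.
\end{prop}
{\bf Proof: } \emph{Step 1: a harmonic coordinate.} We use the resolvent method of \cite{KV}. Put
$$u_\lambda(\omega)=\lambda\int_0^\infty e^{-\lambda t}E^\omega X_t\,dt,\qquad W_\lambda(x)=x+u_\lambda(\tau_x\omega)-u_\lambda(\omega).$$
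The function $u_\lambda$ is the resolvent of the environment process applied to the local drift. Hence $\LL W_\lambda(x)=\lambda u_\lambda(\tau_x\omega)$. By (\ref{diff}), $\|u_\lambda\|_2\le C\lambda^{-1/2}$. Formula (\ref{var}) at time $t=1/\lambda$ gives
$$\sqrt{2\EE(W_\lambda)/\lambda}\le\|X_{1/\lambda}\|_2+3\|u_\lambda\|_2\le C\lambda^{-1/2}.$$

The gradients $\nabla W_\lambda(0,e_k)$ are thus bounded in $L^2(s(0,e_k)\,d\Q)$. They converge weakly along a sequence $\lambda\to0$. Since $\langle1/s\rangle<\infty$, they also converge weakly in $L^1(\Q)$. Their means and their zero sums around closed paths are preserved in the limit. Also, the rates are bounded and $\lambda u_\lambda\to0$ in $L^2$. The limit is therefore the stationary gradient of a function $W$ with
$$W(0)=0,\qquad\E W(x)=x,\qquad\EE(W)<\infty,\qquad\LL W=0 .$$
By (\ref{mclt}), $W(X_t)/\sqrt t$ converges in law to $N(0,\Sigma)$. The Cauchy--Schwarz inequality gives $\xi\cdot\Sigma\xi\ge2|\xi|^2/\langle1/s\rangle$.

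\emph{Step 2: sublinearity.} Let $\chi=W-x$. By the ergodic theorem, $\chi(ne_k)/n$ converges in $L^1$. The limit is invariant under all shifts, because
$$\|\chi(ne_k)\circ\tau_y-\chi(ne_k)\|_1\le2\|\chi(y)\|_1 .$$
It thus equals its mean, which is zero. Consequently $\E|\chi(x)|\le\sum_k\E|\chi(x_ke_k)|=o(|x|)$.

\emph{Step 3: the corrector along the walk.} For $t\ge1$, let $\pi_t$ be the probability measure on $\Z^d$ proportional to $e^{-|x|^2/t}$. By Lemma \ref{ent} and (\ref{diff}), the relative entropy of the law of $(\omega,X_t)$ with respect to $\Q\otimes\pi_t$ is
$$-\E S_t+\frac{\E|X_t|^2}t+\log\sum_xe^{-|x|^2/t}\le C .$$
Fix $\eta>0$ and let $G_t=\{(\omega,x):|\chi(x)|>\eta\sqrt t\}$. Step 2 and Markov's inequality give $(\Q\otimes\pi_t)(G_t)\to0$. By (\ref{entineq}),
$$\limsup_{t\to\infty}\PP\big(|\chi(X_t)|>\eta\sqrt t\big)\le C/a\qquad\mbox{for every }a>0 .$$
Hence $\chi(X_t)/\sqrt t\to0$ in probability, and the result follows from Step 1. \qed

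Together with Theorem \ref{main} and Remark \ref{dim}, this gives the exact amount of ellipticity needed in the question of \cite{KT}.

\begin{corollary}
Let $d\ge2$. Let $\Phi\ge0$ be nondecreasing, and suppose that $\Phi(u)/u$ has a limit $\Lambda\in[0,\infty]$ as $u\to\infty$. The diffusive bound (\ref{diff}) implies the annealed central limit theorem for all environments satisfying {\rm[A1]--[A3]} and $\langle\Phi(1/s)\rangle<\infty$ if and only if $\Lambda>0$. For $\Phi(u)=u^q$ with $q>0$, this means $q\ge1$.
\end{corollary}

\section{Appendix: Standard tools}

We refer to \cite{KLO} and \cite{KT} for the environment process. Under [A1]--[A3], the process $\tau_{X_t}\omega$ is stationary under $\PP$, and its time reversal corresponds to $\LL^*$. It is ergodic: an invariant function has zero Dirichlet form, and is then shift invariant because $s>0$.

Suppose that $f$ has a stationary gradient and $\EE(f)<\infty$. Then
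$$M_t=f(X_t)-f(0)-\int_0^t\LL f(X_r)\,dr$$
is a square integrable martingale with stationary ergodic increments. For real $f$, its bracket is $\int_0^t\sum_yp(X_r,y)|\nabla f(X_r,y)|^2dr$, and so
\begin{equation}\label{var}
\E|M_t|^2=2t\,\EE(f).
\end{equation}
For vector-valued $f$, the martingale central limit theorem (see \cite{Hel}, \cite{KLO}) gives
\begin{equation}\label{mclt}
M_t/\sqrt t\to N(0,\Sigma)\ \mbox{ in law},\qquad\xi\cdot\Sigma\xi=2\EE(\xi\cdot f).
\end{equation}

For $d\ge2$ and $f\in\ell^1(\Z^d)$ we have the Sobolev inequality
\begin{equation}\label{sob}
\|f\|_{d/(d-1)}\le C_d\sum_e|\nabla f(e)| .
\end{equation}
For finitely supported $f$ this is Lemma 2.1 in \cite{BR}, and the general case follows by density.

Finally, if $P$ and $Q$ are probability measures with relative entropy $D(P\|Q)$, then for every event $G$ and every $a>0$,
\begin{equation}\label{entineq}
aP(G)\le D(P\|Q)+\log\big(1+e^aQ(G)\big).
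\end{equation}
This is the variational formula for relative entropy, tested on the function $a{\bf 1}_G$.

\end{document}
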